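# Compactification-like extensions with countable remainder: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *extension* of a space $X$ is a space in which $X$ is dense, and its *remainder* is the complement of $X$. For a property $\mathcal P$ resembling compactness, M.R. Koushesh determined which Tychonoff spaces have a minimal, or an optimal, $\mathcal P$-extension whose compact remainder is finite, countably infinite, or countable of a prescribed Cantor–Bendixson type. We give a short self-contained proof of his theorem, which also shows that one of its conditions is redundant. We then reprove his theorem on the partially ordered set of optimal extensions and his answer to a question of S. Mrówka and J.H. Tsai.

## 1. Introduction

All spaces are Tychonoff. An *extension* of $X$ is a space $Y$ having $X$ as a dense subspace, and $Y\setminus X$ is its *remainder*. It is a *$\mathcal P$-extension* if it has the topological property $\mathcal P$. We identify two extensions when a homeomorphism between them fixes each point of $X$. Koushesh [7] singled out two kinds of $\mathcal P$-extensions $Y$ with compact remainder, which he called *compactification-like*:

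- $Y$ is *minimal* if no proper subspace of $Y$ is a $\mathcal P$-extension of $X$ with compact remainder.
- $Y$ is *optimal* if it is minimal and no strictly finer topology makes it a $\mathcal P$-extension of $X$ with compact remainder.

The main existence theorem of his memoir, [7, Theorem 3.13], describes internally the spaces that have such extensions with a given kind of finite or countable remainder. Its proof, the only one known to us, occupies most of two chapters. It uses absolutes, the Skljarenko–van Douwen boundary formula, and a case analysis that computes every derived set of the remainder.

Our aim is to prove the whole theorem (Theorem 3.3 below) more simply. For necessity, we map $X$ to the unit interval by a single function and take all the required sets to be preimages of intervals. For sufficiency, one induction splits a clopen set into a sequence of clopen sets of lower rank. No result of [7] is assumed.

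Section 2 determines the possible remainders, and Section 3 proves the main theorem. Sections 4 and 5 reprove two further results, [7, Theorems 4.13 and 5.9]. The second is the answer to the question of Mrówka and Tsai, which was already simplified in [8] by an argument in $\beta X$. Our proof of it needs no compactification.

We now fix terminology. We write $\mathbf I=[0,1]$, $\mathbf N=\{1,2,\dots\}$, and $\Omega$ for the first uncountable ordinal. A *perfect* map is a closed continuous map with compact fibers. A space is *locally-$\mathcal P$* if each point has a neighborhood whose closure has $\mathcal P$. A property satisfies *Mrówka's condition* (W) if a space has it whenever some point has a base of open neighborhoods whose complements all have it. Every property considered holds for at least one space.

Besides the theorems of Urysohn, Tietze and Baire and the extension property of $\beta X$, we use these textbook facts [3, 4]:

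- The quotient of a compact space by a closed equivalence relation is compact Hausdorff, and the quotient map is perfect.
- A perfect map remains perfect when restricted to a full preimage, and a perfect surjection is a quotient map.
- Disjoint zero-sets are completely separated.
- $X$ is strongly zero-dimensional if and only if any two disjoint zero-sets of $X$ are separated by a clopen set.

## 2. Compactification-like $\mathcal P$-extensions and singular sets

**Definition 2.1** ([7]). Properties $\mathcal P$ and $\mathcal Q$ form a *pair of compactness-like properties* if:

- both pass to clopen subspaces and to preimages under perfect surjections, and both satisfy (W);
- $\mathcal P$ also passes to finite topological sums and to perfect images.

Such a pair is fixed in Sections 2–4. Let $\mathscr M(X)$ and $\mathscr O(X)$ be the sets of minimal and of optimal $\mathcal P$-extensions of $X$ that have $\mathcal Q$.

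Both properties are closed hereditary: for $F$ closed in $X$, the natural map $X\oplus F\to X$ is a perfect surjection. Also, a union of two closed sets with $\mathcal P$ has $\mathcal P$, being a perfect image of their sum.

**Definition 2.2.** A set $A\subseteq X$ is *bounded* if $\operatorname{cl}_XA$ has $\mathcal P$. The *singular set* of a continuous map $h$ from $X$ to a compact space $T$ is the closed set
$$\Sigma(h)=\{t\in T: h^{-1}[V]\text{ is unbounded for every neighborhood }V\text{ of }t\}.$$
We write $K=K(X)$ for the singular set of the inclusion $X\to\beta X$.

Subsets and finite unions of bounded sets are bounded, and $X$ is locally-$\mathcal P$ exactly when $K\cap X=\emptyset$. When $\mathcal P$ is compactness, $\Sigma(h)$ is the classical singular set, which Cain, Chandler and Faulkner [1] used to study remainders. Extensions defined by other ideals of bounded sets are studied in [2]. Since zero-set neighborhoods form a base at each point of $\beta X$, the set $K$ is the set $\beta X\setminus\lambda_{\mathcal P}X$ of [7].

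**Lemma 2.3.** *Let $h:X\to T$ and $g:T\to T'$ be continuous, with $T$ and $T'$ compact.*

1. *If $F\subseteq T$ is closed and misses $\Sigma(h)$, then $h^{-1}[F]$ has $\mathcal P$.*
2. *$\Sigma(gh)=g[\Sigma(h)]$.*

*Proof.* (1). Finitely many open sets with bounded preimages cover $F$. So the closed set $h^{-1}[F]$ is bounded.

(2). The inclusion $\supseteq$ follows from the continuity of $g$. A point outside the compact set $g[\Sigma(h)]$ has a closed neighborhood $N$ missing that set. By (1), $h^{-1}[g^{-1}[N]]$ has $\mathcal P$, so the point is not in $\Sigma(gh)$. ∎

The next lemma is a form of Koushesh's basic criterion [7, Lemma 2.8 and Theorem 2.11]; see also [9]. The device of contracting the remainder comes from [7, Lemma 2.7].

**Lemma 2.4.** *Let $X$ have $\mathcal Q$, and let $Y$ be an extension of $X$ with compact remainder $R$. Let $C$ be a compactification of $Y$ and $i:X\to C$ the inclusion. Then:*

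1. *$Y$ has $\mathcal Q$.*
2. *$Y$ has $\mathcal P$ if and only if $\Sigma(i)\subseteq R$.*
3. *$Y\in\mathscr M(X)$ if and only if $\Sigma(i)=R$.*

*Proof.* We first show that $Y$ has either of the two properties as soon as all closed subsets of $Y$ lying in $X$ have it. This is trivial if $R=\emptyset$. Otherwise contract $R$ to a point $p$ in $C$. This gives a perfect map of $Y$ onto a Tychonoff space $Y_0$. The complement in $Y_0$ of an open neighborhood of $p$ is homeomorphic to a closed subset of $Y$ lying in $X$. So $Y_0$ has the property by (W), and hence so does its perfect preimage $Y$.

This proves (1), because $\mathcal Q$ is closed hereditary.

(2). Let $\Sigma(i)\subseteq R$, and let $F\subseteq X$ be closed in $Y$. Then $\operatorname{cl}_CF$ misses $R$, so $F$ has $\mathcal P$ by Lemma 2.3(1). Thus $Y$ has $\mathcal P$. Conversely, let $Y$ have $\mathcal P$. Each $t\in C\setminus R$ has a closed neighborhood $N$ missing $R$. Then $N\cap X=N\cap Y$ has $\mathcal P$, so $t\notin\Sigma(i)$.

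(3). For compact $R'\subseteq R$, part (2) says that $X\cup R'$ has $\mathcal P$ exactly when $\Sigma(i)\subseteq R'$. Since $\Sigma(i)$ is compact, (3) follows. ∎

*Remark.* If $f:X'\to X$ is a perfect surjection, a closed subset of $X$ has $\mathcal P$ exactly when its preimage does. Hence $\Sigma(i)=\Sigma(if)=\phi[K(X')]$, where $\phi:\beta X'\to C$ extends $if$. So Lemma 2.4 also gives the general form of [7, Lemma 2.8].

Let $X$ be locally-$\mathcal P$ and let $E$ be a closed equivalence relation on $K$. The union of $E$ with the diagonal of $\beta X$ is a closed equivalence relation on $\beta X$. Let $q_E:\beta X\to C_E$ be its quotient map. This map embeds the open set $\beta X\setminus K$, which contains $X$. Thus $C_E$ is a compactification of $X$, and
$$Y_E=X\cup q_E[K]$$
is an extension of $X$ with remainder $K/E$. The map $q_E:X\cup K\to Y_E$ is a perfect surjection, hence a quotient map.

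**Lemma 2.5.** *If $X$ is locally-$\mathcal P$ and has $\mathcal Q$, then $Y_E\in\mathscr O(X)$.*

*Proof.* By Lemma 2.3(2), the singular set of $X\to C_E$ is $q_E[K]$. So $Y_E\in\mathscr M(X)$ by Lemma 2.4.

Let $Y'$ be $Y_E$ with a finer topology that makes it a $\mathcal P$-extension with compact remainder. Let $\psi:\beta X\to\beta Y'$ extend the inclusion. Lemmas 2.3(2) and 2.4(2) give $\psi[X\cup K]\subseteq Y'$. As continuous maps $X\cup K\to Y_E$, the maps $\psi$ and $q_E$ agree on $X$, and so coincide. Since $q_E$ is a quotient map, the identity $Y_E\to Y'$ is continuous. The two topologies are therefore equal. ∎

For compactifications of locally compact spaces, the following theorem and the quotient construction behind it are due to Magill [13].

**Theorem 2.6.** *Let $X$ have $\mathcal Q$ and let $S$ be compact. The following are equivalent:*

- (a) *Some member of $\mathscr M(X)$ has remainder homeomorphic to $S$.*
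- (b) *Some member of $\mathscr O(X)$ has remainder homeomorphic to $S$.*
- (c) *$X$ is locally-$\mathcal P$ and $S$ is a continuous image of $K$.*

*Proof.* That (b) implies (a) is clear.

(a) *implies* (c). Let $Y\in\mathscr M(X)$ and let $\phi:\beta X\to\beta Y$ extend the inclusion. Lemmas 2.3(2) and 2.4(3) give $\phi[K]=Y\setminus X$. As $\phi$ fixes $X$, this also gives $K\cap X=\emptyset$.

(c) *implies* (b). Apply Lemma 2.5 to the relation whose classes are the fibers of a continuous surjection $K\to S$. ∎

## 3. Compactification-like $\mathcal P$-extensions with countable remainder

Magill characterized the locally compact spaces with an $n$-point compactification [11], and those with a compactification whose remainder is countably infinite [12]. Kimura [6] expressed the latter condition through disjoint open sets with compact boundaries. McCartney [16] used transfinite families of such sets to prescribe the type of the remainder. Koushesh's theorem carries these descriptions over to $\mathcal P$-extensions.

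Let $S$ be a finite or countable compact space, with Cantor–Bendixson derivatives $S^{(\zeta)}$. It has *type* $(\sigma,n)$, where $n\in\mathbf N$, if $S^{(\sigma)}$ has exactly $n$ points. Put $S_\zeta=S^{(\zeta)}\setminus S^{(\zeta+1)}$, the set of points of *level* $\zeta$. By Baire's theorem, $S_\zeta$ is dense in $S^{(\zeta)}$. Consequently every point has a level, and
$$\text{each neighborhood of a point of level }\eta>\zeta\text{ contains infinitely many points of }S_\zeta.\tag{3.1}$$

A set $A\subseteq X$ is *small* if $A\subseteq Z\subseteq C$ for some zero-set $Z$ and some bounded cozero-set $C$. It is *almost clopen* if some continuous $u:X\to\mathbf I$ agrees with its characteristic function outside a bounded set. We then say that $u$ *represents* $A$. For collections $\mathscr H_\xi$ indexed by ordinals, put $\mathscr H_{<\zeta}=\bigcup_{\xi<\zeta}\mathscr H_\xi$.

**Lemma 3.1.**

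1. *Open sets with small boundary are almost clopen.*
2. *If $Z_1,\dots,Z_m$ are pairwise disjoint zero-sets whose union has bounded complement, then each is almost clopen.*
3. *The almost clopen sets form a Boolean algebra. There is a Boolean homomorphism $A\mapsto A^*$ from it to the clopen subsets of $K$, such that $A^*=\emptyset$ exactly when $A$ is bounded.*

*Proof.* (1). Let $U$ be open and $\operatorname{bd}_XU\subseteq Z\subseteq C$ as above. Take a continuous $g:X\to\mathbf I$ that is $0$ on $Z$ and $1$ outside $C$. The function equal to $g$ on $\operatorname{cl}_XU$ and to $0$ on $X\setminus U$ is continuous and represents $U$.

(2). Take $u$ equal to $1$ on $Z_j$ and to $0$ on the union of the others.

(3). If $u,v$ represent $A,B$, then $uv$ and $1-u$ represent $A\cap B$ and $X\setminus A$. Write $u^\beta$ for the extension of $u$ to $\beta X$. If $u$ and $v$ represent the same set, the open set $\{u^\beta\ne v^\beta\}$ has bounded trace on $X$, so it misses $K$. Thus $u^\beta|K$ depends only on $A$.

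Since $u^2$ also represents $A$, the function $u^\beta|K$ takes only the values $0$ and $1$. Let $A^*$ be the clopen set on which it is $1$. The formulas $uv$ and $1-u$ show that $A\mapsto A^*$ is a homomorphism.

A bounded set is represented by $0$. Conversely, if $A^*=\emptyset$, then $u^{-1}(1)$ has $\mathcal P$ by Lemma 2.3(1), and it differs from $A$ by a bounded set. ∎

The next lemma is the main step. It builds the target space in the usual inductive way for countable compact spaces, which goes back to Mazurkiewicz and Sierpiński [15].

**Lemma 3.2.** *Let $T$ be compact, $\sigma<\Omega$ and $n\in\mathbf N$. For $\zeta\le\sigma$ let $\mathscr H_\zeta$ be a collection of pairwise disjoint non-empty clopen subsets of $T$, with $|\mathscr H_\sigma|=n$. Suppose that whenever $\zeta<\eta\le\sigma$ and $H\in\mathscr H_\eta$, there are infinitely many $L\in\mathscr H_\zeta$ for which $L\setminus H$ is covered by finitely many members of $\mathscr H_{<\zeta}$. Then $T$ maps continuously onto a space of type $(\sigma,n)$.*

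*Proof.* We prove the following by induction on $\eta\le\sigma$.

**Claim.** *If $H\in\mathscr H_\eta$ and $\mathscr G\subseteq\mathscr H_{<\eta}$ is finite, then $A=H\setminus\bigcup\mathscr G$ maps continuously onto a space of type $(\eta,1)$.*

For $\eta=0$, the non-empty set $A=H$ maps onto a point. Let $\eta>0$, and let $\alpha_1,\alpha_2,\dots$ list the ordinals below $\eta$, each infinitely often. We choose $\zeta_k<\eta$ and $L_k\in\mathscr H_{\zeta_k}$ recursively.

At step $k$ put $\mathscr G_k=\mathscr G\cup\{L_1,\dots,L_{k-1}\}$. Take $\zeta_k$ with $\alpha_k\le\zeta_k<\eta$ and $\mathscr G_k\subseteq\mathscr H_{<\zeta_k}\cup\mathscr H_{\zeta_k}$. By hypothesis there are $L_k\in\mathscr H_{\zeta_k}\setminus\mathscr G_k$ and a finite $\mathscr W_k\subseteq\mathscr H_{<\zeta_k}$ covering $L_k\setminus H$. Enlarge $\mathscr W_k$ to contain $\mathscr G_k\cap\mathscr H_{<\zeta_k}$. The other members of $\mathscr G_k$ lie in $\mathscr H_{\zeta_k}$ and so miss $L_k$. Therefore
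$$A_k:=L_k\setminus\bigcup\mathscr W_k\ \subseteq\ A\setminus(L_1\cup\dots\cup L_{k-1}).$$

Thus the $A_k$ are pairwise disjoint clopen subsets of $A$. By induction, $A_k$ maps onto a space $B_k$ of type $(\zeta_k,1)$. Let $B$ be the one-point compactification of $\bigoplus_kB_k$, and send the rest of $A$ to $\infty$. The resulting map $A\to B$ is continuous because each $A_k$ is clopen. It is onto because its image is compact and dense.

Since $\zeta_k<\eta$ for all $k$, we have $B^{(\eta)}\subseteq\{\infty\}$. For each $\alpha<\eta$, the set $B^{(\alpha)}$ meets infinitely many $B_k$, so $\infty\in B^{(\alpha+1)}$. Hence $B^{(\eta)}=\{\infty\}$, proving the claim.

Now map each of the $n$ members of $\mathscr H_\sigma$ onto a space of type $(\sigma,1)$. Take the sum of these spaces, and send the clopen rest of $T$ to any one of its points. ∎

Here is [7, Theorem 3.13], with its conditions abbreviated by the words "bounded" and "small".

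**Theorem 3.3** (Koushesh). *Let $\mathcal P$ and $\mathcal Q$ be a pair of compactness-like properties, and let $X$ have $\mathcal Q$.*

**(1)** *For $n\in\mathbf N$, the following are equivalent:*

- (a) *Some member of $\mathscr M(X)$ has an $n$-point remainder.*
- (b) *Some member of $\mathscr O(X)$ has an $n$-point remainder.*
- (c) *$X$ is locally-$\mathcal P$ and is partitioned into $n$ unbounded open sets and a set $D$ with small boundary.*
- (d) *$X$ is locally-$\mathcal P$ and is partitioned into $n$ non-$\mathcal P$ zero-sets and a bounded set.*

**(2)** *The following are equivalent:*

- (a) *Some member of $\mathscr M(X)$ has a countably infinite remainder.*
- (b) *Some member of $\mathscr O(X)$ has a countably infinite remainder.*
- (c) *$X$ is locally-$\mathcal P$ and contains an infinite sequence of pairwise disjoint unbounded open sets with small boundaries.*
- (d) *$X$ is locally-$\mathcal P$ and there are non-$\mathcal P$ zero-sets $X=Z_1\supsetneq Z_2\supsetneq\cdots$ such that each $Z_k\setminus Z_{k+1}$ is the union of a non-$\mathcal P$ zero-set $F_k$ and a small set.*

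**(3)** *For $0<\sigma<\Omega$ and $n\in\mathbf N$, the following are equivalent:*

- (a) *Some member of $\mathscr M(X)$ has a countable remainder of type $(\sigma,n)$.*
- (b) *Some member of $\mathscr O(X)$ has a countable remainder of type $(\sigma,n)$.*
- (c) *$X$ is locally-$\mathcal P$ and there are collections $\mathscr U_\zeta$ $(\zeta\le\sigma)$, each consisting of pairwise disjoint non-empty open sets, such that:*
  - (i) *$|\mathscr U_\zeta|=\aleph_0$ for $\zeta<\sigma$, and $|\mathscr U_\sigma|=n$.*
  - (ii) *Every member of every $\mathscr U_\zeta$ has small boundary.*
  - (iii) *If $U\in\mathscr U_\zeta$ and $\mathscr W\subseteq\mathscr U_{<\zeta}$ is finite, then $\operatorname{cl}_XU\setminus\bigcup\mathscr W$ is non-$\mathcal P$.*
  - (iv) *If $\zeta<\eta\le\sigma$, $U\in\mathscr U_\zeta$ and $V\in\mathscr U_\eta$, then for some finite $\mathscr W\subseteq\mathscr U_{<\zeta}$ a zero-set with $\mathcal P$ contains either $\operatorname{cl}_XU\setminus(V\cup\bigcup\mathscr W)$ or $(\operatorname{cl}_XU\cap\operatorname{cl}_XV)\setminus\bigcup\mathscr W$.*
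  - (v) *If $\zeta<\eta\le\sigma$ and $V\in\mathscr U_\eta$, then the first alternative of* (iv) *holds for infinitely many $U\in\mathscr U_\zeta$.*

*Proof.* By Theorem 2.6, in each part both (a) and (b) say that $X$ is locally-$\mathcal P$ and that $K$ maps continuously onto a space $S$ of the stated kind.

**Each of (c) and (d) implies (a).** Lemma 3.1(3) turns disjoint unbounded almost clopen sets into disjoint non-empty clopen subsets of $K$.

*Part* (1). In (1.c), the boundary of each of the $n$ open sets misses all of them, so it lies in $\operatorname{bd}_XD$. By Lemma 3.1(1) and (2), either of (1.c) and (1.d) therefore gives $n$ disjoint unbounded almost clopen sets. Apply Lemma 3.2 to $K$ with $\sigma=0$.

*Part* (2). The sets in (2.c) are almost clopen. So are the sets $F_k$ in (2.d), since $F_1,\dots,F_k,Z_{k+1}$ are disjoint zero-sets whose union has bounded complement. Either way we get an infinite collection $\mathscr H_0$ of disjoint non-empty clopen subsets of $K$. Apply Lemma 3.2 with $\sigma=1$ and $\mathscr H_1=\{K\}$.

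*Part* (3). The members of $\mathscr U_\zeta$ are almost clopen by (ii) and unbounded by (iii). Put $\mathscr H_\zeta=\{U^*:U\in\mathscr U_\zeta\}$. If $U\setminus(V\cup\bigcup\mathscr W)$ is bounded, with $\mathscr W$ finite, then $U^*\setminus V^*\subseteq\bigcup_{W\in\mathscr W}W^*$. So (i) and (v) supply the hypotheses of Lemma 3.2.

**(a) implies (c) and (d).** Let $g:K\to S$ be a continuous surjection. Any two points of $S$ are separated by a clopen set, because a Urysohn function on $S$ omits a value in $(0,1)$. Countably many such sets embed $S$ in the Cantor set, so we may assume $S\subseteq\mathbf I$. Extend $g$ to a continuous map $\beta X\to\mathbf I$, and let $h$ be its restriction to $X$. By Lemma 2.3(2), $\Sigma(h)=S$. Hence:

- **(A)** If $N$ is a neighborhood in $\mathbf I$ of a point of $S$, then $h^{-1}[N]$ is unbounded.
- **(B)** If $F\subseteq\mathbf I$ is closed and misses $S$, then $h^{-1}[F]$ is a small zero-set, and so has $\mathcal P$.

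For (B), apply Lemma 2.3(1) to the closure of an open set containing $F$, chosen so that this closure misses $S$.

For $s\in S_\zeta$ choose $r_s>0$ such that $s\pm r_s\notin S$ and $|s-t|>2r_s$ for all other $t\in S^{(\zeta)}$. Put
$$J_s=\mathbf I\cap(s-r_s,s+r_s),\qquad U_s=h^{-1}[J_s],\qquad \mathscr U_\zeta=\{U_s:s\in S_\zeta\}.$$
The closed intervals $\overline{J_s}$ of any one level are pairwise disjoint, and
$$\overline{J_s}\cap S^{(\zeta)}=\{s\}\qquad(s\in S_\zeta).\tag{3.2}$$
Each $U_s$ is unbounded by (A). Its boundary lies in $h^{-1}[\overline{J_s}\setminus J_s]$, and so is small by (B).

*Part* (1). Here $S=S_0$. The sets $U_s$ and $D=X\setminus\bigcup_sU_s$ give (1.c), as $\operatorname{bd}_XD\subseteq h^{-1}[\bigcup_s(\overline{J_s}\setminus J_s)]$. The zero-sets $h^{-1}[\overline{J_s}]$ give (1.d), since the rest of $X$ lies in $h^{-1}[\mathbf I\setminus\bigcup_sJ_s]$.

*Part* (2). The dense set $S_0$ is infinite, so $\mathscr U_0$ gives (2.c).

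For (2.d), note that $S$ contains a strictly monotone sequence. Replacing $h$ by $1-h$ if necessary, assume it is $s_1>s_2>\cdots$. Since $S$ is closed and countable, we can choose $s_{k+1}<a_k<b_k<s_k$ with $[a_k,b_k]\cap S=\emptyset$. Put $a_0=1$ and
$$Z_k=h^{-1}\big[[0,a_{k-1}]\big],\qquad F_k=h^{-1}\big[[b_k,a_{k-1}]\big].$$
Both are non-$\mathcal P$ by (A), and in particular non-empty. The set $Z_k\setminus Z_{k+1}$ is the union of $F_k$ and $h^{-1}[(a_k,b_k)]$, and the latter is small by (B).

*Part* (3). Condition (i) follows from (3.1), and (ii) was shown above.

For (iii), let $s\in S_\zeta$. By (3.2), $s\notin\overline{J_w}$ for any $w$ of lower level. So removing finitely many such $J_w$ from $J_s$ leaves a neighborhood of $s$, and (A) applies.

For (iv), let $s\in S_\zeta$ and $t\in S_\eta$, where $\zeta<\eta$. Put
$$F=\overline{J_s}\setminus J_t\ \text{ if }s\in J_t,\qquad F=\overline{J_s}\cap\overline{J_t}\ \text{ otherwise}.$$
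In both cases $F$ is a compact subset of $\overline{J_s}$ that omits $s$; in the second case this uses $t\pm r_t\notin S$. By (3.2), all points of $F\cap S$ have level below $\zeta$. So finitely many intervals $J_w$ of level below $\zeta$ cover $F\cap S$. Let $\mathscr W$ consist of the corresponding sets $U_w$. By (B), $h^{-1}[F\setminus\bigcup_wJ_w]$ is a zero-set with $\mathcal P$. For $U=U_s$ and $V=U_t$, it contains the first set in (iv) when $s\in J_t$, and the second otherwise.

Finally, (v) holds because $J_t$ contains infinitely many $s\in S_\zeta$, by (3.1). ∎

*Remark.* The proof of sufficiency did not use (iv), and it used (iii) only for $\mathscr W=\emptyset$. So (3.c) is unchanged if we drop the requirement (iv) and weaken (iii) to the unboundedness of each $U$.

## 4. Optimal $\mathcal P$-extensions as a partially ordered set

Write $Y\le Y'$ if some continuous map $Y'\to Y$ fixes each point of $X$. Magill [14] showed that the ordered set of compactifications of a locally compact non-compact space determines its Stone–Čech remainder. The generalization below is [7, Theorem 4.13]. The recovery of points from two-point identifications in the proof is Magill's idea.

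**Theorem 4.1.** *Let $X$ and $X'$ be locally-$\mathcal P$ non-$\mathcal P$ spaces with $\mathcal Q$. Then $\mathscr O(X)$ and $\mathscr O(X')$ are order-isomorphic if and only if $K(X)$ and $K(X')$ are homeomorphic.*

*Proof.* Let $Y\in\mathscr O(X)$ and let $\phi:\beta X\to\beta Y$ extend the inclusion. As in Theorem 2.6, $\phi[K]=Y\setminus X$. Let $E$ be the relation whose classes are the fibers of $\phi|K$. Then $\phi$ induces a continuous bijection $Y_E\to Y$, which is a homeomorphism by Lemma 2.5 and the optimality of $Y$.

By density, a continuous $f:Y_{E'}\to Y_E$ fixes $X$ exactly when $fq_{E'}=q_E$ on $X\cup K$. Such an $f$ exists exactly when $E'\subseteq E$. So $\mathscr O(X)$ is anti-isomorphic to the set of closed equivalence relations on $K$, ordered by inclusion. This proves the "if" part.

Conversely, let $\Theta$ be an isomorphism between these ordered sets for $K=K(X)$ and $K'=K(X')$. Both spaces are non-empty by Lemma 2.3(1). The atoms correspond to two-point subsets, which we call pairs. If either space is finite, counting atoms gives $|K|=|K'|$, and we are done. So assume both are infinite.

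Two distinct pairs meet exactly when three atoms lie below their join, so $\Theta$ preserves this relation. The maximal infinite families of mutually meeting pairs are the families of all pairs through a given point. Hence there is a bijection $\theta:K\to K'$ with $\Theta\{a,b\}=\{\theta(a),\theta(b)\}$. A relation is determined by the atoms below it, so $\Theta(E)=(\theta\times\theta)[E]$ for every $E$. The non-empty closed sets are exactly the classes of closed equivalence relations. Thus $\theta$ is a homeomorphism. ∎

## 5. Application: the question of Mrówka and Tsai

Mrówka and Tsai [18] asked which pairs $\mathcal P,\mathcal Q$ guarantee that a locally-$\mathcal P$ space with $\mathcal Q$ has a one-point extension with both properties. The case $n=1$ of Theorem 3.3 gives an answer, but there is also a direct proof under weaker hypotheses. By the observations after Definition 2.1, the next theorem contains [7, Theorem 5.9], and it also contains the theorem of [8]. The idea of adding a point whose neighborhoods have complements with $\mathcal P$ is due to Alexandroff and Mrówka [17]; see also [10]. One-point extensions of metrizable spaces are treated in [5].

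**Theorem 5.1.** *Let $\mathcal P$ be closed hereditary, be preserved by finite unions of closed sets, and satisfy* (W). *Let $\mathcal Q$ be either a closed hereditary property satisfying* (W), *or strong zero-dimensionality. For a non-$\mathcal P$ space $X$ with $\mathcal Q$, the following are equivalent:*

1. *$X$ is locally-$\mathcal P$.*
2. *$X$ has a one-point extension with both $\mathcal P$ and $\mathcal Q$.*

*Proof.* (2) *implies* (1). Each point of $X$ has a closed neighborhood in the extension that omits the added point.

(1) *implies* (2). Let $\mathscr F$ be the set of continuous $f:X\to\mathbf I$ whose cozero-set has closure with $\mathcal P$. It is closed under finite maxima. By (1), the cozero-sets of its members form a base for $X$. Put $Y=X\cup\{p\}$, extend each $f\in\mathscr F$ by $f(p)=0$, and give $Y$ the weakest topology making these functions continuous. They separate points, so $Y$ is Tychonoff, and $X$ is a subspace.

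The sets $\{f<\varepsilon\}$, with $f\in\mathscr F$ and $\varepsilon>0$, form a base at $p$. Their complements $\{f\ge\varepsilon\}$ are closed in $X$ and have $\mathcal P$. None of these complements is $X$, so $X$ is dense in $Y$. By (W), $Y$ has $\mathcal P$, and in the first case it also has $\mathcal Q$.

Suppose that $X$ is strongly zero-dimensional. Let $A,B$ be disjoint zero-sets of $Y$, say with $p\notin A$. Then $A\subseteq\{f\ge\varepsilon\}$ for some $f$ and $\varepsilon$. Choose a clopen subset $H$ of $X$ that contains $A$ and misses the zero-set $X\cap(B\cup\{f\le\varepsilon/2\})$. Since $H$ misses a neighborhood of $p$, it is clopen in $Y$, and it separates $A$ from $B$. ∎
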